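# A solvable model for the constant-power conduction threshold of metallic powders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oxidized copper powder becomes conducting when $U^2/R_0$ exceeds a value independent of the applied stress. We derive this law for a conducting path of self-heating contacts with widely distributed resistances. For every contact law in a broad class, the threshold is known within a factor $\mathrm e$, and both bounds are sharp. For an exponential contact law, we obtain the whole characteristic in closed form and show that its collapse under stress selects the resistance distribution. Calibrated on the published threshold of 0.07 mW, the formula gives 0.117 mW for the power that halves the resistance, and 1.54 V for the voltage that holds the sample steady after a 500-fold drop in resistance. The measured values are 0.12 mW and 1.6 V. We also bound the threshold of an arbitrary packing and solve its strong-disorder limit.

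## Introduction

The conduction transition of metallic powders goes back to Branly [1], and was long attributed to breakdown of the oxide films [2]. Falcon, Castaing and Laroche [3] found that in copper powder it occurs at $U_c^2/R_0\simeq0.07$ mW for all the pressures tested, where $R_0$ is the low-voltage resistance. They concluded that the instability is thermal. They also found that the nonlinearity depends only on the power $P=UI$, and that a suitable voltage holds a partly switched sample nearly steady for hours. No equation related these three observations.

Later work explained the voltage saturation of bead chains by microwelding [4]. Creyssels *et al.* [5] showed that the current in a two-dimensional packing follows a few linear paths, and modelled a path by log-uniform resistances in series. We borrow both ideas. Their contacts saturate at a fixed voltage, so their model has no instability. They also observed a constant-power threshold in bead chains, and stated that they had no precise model for it. Thermal runaway of a single lumped element is classical [6] and remains the standard description of oxide switches [7,8], but it leaves out the disorder of a powder.

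In this letter we solve the disordered problem. The three observations of ref. [3] then become features of one curve with one parameter. All experimental values below are quoted from the literature.

## Model

The sample is a connected network of $N$ contacts between two electrodes. Contact $j$ has a cold resistance $r_j$, which may depend on stress. When it dissipates a steady power $q$, its resistance is $r_j\phi(q)$. The function $\phi$ is the same for all contacts and stresses. It is continuous, positive and non-increasing, with $\phi(0)=1$ and

$$q_1\equiv\sup_q\,q\phi(q)<\infty .$$

The voltage across a contact obeys $v_j^2=r_jq\phi(q)\le q_1r_j$, so $q_1$ is the threshold power of a lone contact. For the sample, we write $R=U/I$ and call $U_c$ the supremum of the voltages of its steady states.

Let $Q$ be the inverse of the increasing function $q/\phi(q)$. A contact carrying a current $i_j$ dissipates $Q(r_ji_j^2)$. Since $Q$ increases, $Q(s)/s=\phi(Q)$ does not increase, and $Q^2/s=Q\phi(Q)$, the function $Q$ is Lipschitz and satisfies

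$$0\le sQ'(s)\le Q(s)\le\sqrt{q_1s}\qquad\text{(a.e.)}.\tag{1}$$

Our explicit example is $\phi=\mathrm e^{-kq}$, the usual approximation to activated conduction, for which $q_1=1/(\mathrm ek)$.

We first assume that one path carries the current. Its resistances have an upper cutoff $r_m$, because more resistive contacts are bypassed, as in critical-path arguments [9]. Put $y_j=\ln(r_m/r_j)\ge0$, and let $K(y)$ count the contacts with $y_j\le y$. The distance from a log-uniform distribution, with $n$ contacts per unit of $\ln r$, is measured by

$$\Delta=\int_0^\infty\left|K(y)/n-y\right|\mathrm e^{-y/2}\,dy .$$

A small $\Delta$ requires no fine tuning. Suppose that the $y_j/\lambda$ are independent, with a bounded density $f$ such that $f(0)>0$ and $|f(x)-f(0)|\le Cx$. Take $n=Nf(0)/\lambda$. Then $\langle K\rangle/n-y=O(y^2/\lambda)$ and $\operatorname{Var}K\le\langle K\rangle=O(ny)$. Hence $\langle\Delta\rangle=O(\lambda^{-1}+n^{-1/2})$.

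## $U$–$I$ characteristics

Define

$$H(s)=\int_0^sQ(s')\,\frac{ds'}{s'},\qquad \Pi=n\,\sup_{s>0}\frac{H(s)^2}{s}.$$

**Result 1.** *For every path, every contact law and every current,*

$$\left|U(I)-\frac{nH(r_mI^2)}{I}\right|\le n\Delta\sqrt{q_1r_m},\qquad |R_0-nr_m|\le n\Delta r_m.\tag{2}$$

*If $\Delta<1$, the threshold satisfies*

$$\frac{(1-\Delta)^2}{1+\Delta}\,\Pi\le\frac{U_c^2}{R_0}\le\frac{(1+\Delta)^2}{1-\Delta}\,\Pi,\qquad \frac4{\mathrm e}\,nq_1\le\Pi\le4nq_1.\tag{3}$$

*The constants $4/\mathrm e$ and $4$ are optimal.*

The cutoff $r_m$ does not appear in $\Pi$. Stress may therefore change the individual resistances in any way that preserves $n$, and the threshold power is unchanged up to $O(\Delta)$.

To prove (2), integrate by parts. For a Lipschitz function $g$ that decays exponentially,

$$\sum_jg(y_j)-n\int_0^\infty g\,dy=-\int_0^\infty g'(y)\,[K(y)-ny]\,dy .$$

The voltage corresponds to $g=Q(r_mI^2\mathrm e^{-y})/I$, for which (1) gives $|g'|\le\sqrt{q_1r_m}\,\mathrm e^{-y/2}$. The cold resistance corresponds to $g=r_m\mathrm e^{-y}$. Both inequalities follow.

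Next, (1) gives $H(s)\le2\sqrt{q_1s}$, so $\Pi\le4nq_1$. For any $s_0$, the monotonicity of $Q$ and of $Q/s$ gives $Q(s)\ge Q(s_0)\min(1,s/s_0)$. Thus $H(\mathrm es_0)\ge2Q(s_0)$, and

$$\Pi\ge\frac{4n}{\mathrm e}\,\sup_{s_0}\frac{Q(s_0)^2}{s_0}=\frac4{\mathrm e}\,nq_1 .$$

Taking the supremum over $I$ in (2), and using $nq_1\le\Pi$, we get $|U_c-\sqrt{nr_m\Pi}|\le\Delta\sqrt{nr_m\Pi}$. Together with the bound on $R_0$, this completes (3).

For optimality, take $\phi=\min[1,(q_1/q)^b]$ with $b\ge1$. For $s\ge q_1$,

$$H/q_1=1+(b+1)\left[(s/q_1)^{1/(b+1)}-1\right].$$

The choice $b=1$ gives $\Pi=4nq_1$. As $b\to\infty$, $H/q_1$ decreases to $1+\ln(s/q_1)$ and $\Pi\to4nq_1/\mathrm e$. ∎

For the exponential law, $w=kQ(s)$ solves $w\mathrm e^w=ks$. Thus $w=\mathcal W(ks)$, where $\mathcal W$ is Lambert's function, and $ds/s=(1+1/w)\,dw$. Put $W=\mathcal W(kr_mI^2)$ and $P_*=n/k$. In the limit $\Delta\to0$, eq. (2) gives $P=nH$ and $R/R_0=H/s$ at $s=r_mI^2$, that is,

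$$\boxed{\;P=P_*\left(W+\tfrac12W^2\right),\qquad \frac{R}{R_0}=\left(1+\tfrac12W\right)\mathrm e^{-W}.\;}\tag{4}$$

Since $W=\sqrt{1+2P/P_*}-1$, the relative nonlinear current $I_{nl}/I=1-R/R_0$ depends on the power alone. This is the collapse reported in ref. [3].

The voltage follows from

$$U^2/R_0=P_*W(1+W/2)^2\mathrm e^{-W},$$

whose logarithmic derivative in $W$ is $(2-W)(1+W)/[W(2+W)]$. The characteristic therefore has a single maximum, at $W=2$, and falls beyond it:

$$\frac{U_c^2}{R_0}=\frac{8}{\mathrm e^2}\,P_*\simeq1.083\,P_*.\tag{5}$$

The resistance is halved when $\mathrm e^W=2+W$, that is, at $W=1.146$ and $P_{1/2}=1.803\,P_*$. The voltage there is $0.91\,U_c$. This accounts for the empirical rule [3] that $I_{nl}/I=1/2$ lies near the threshold.

## Collapse under stress

The argument can be reversed. Describe the path by a continuous positive density $m(\ell)$ of $\ell=\ln r$, with finite $R_0$. Let stress move the cutoff $\ell_m$ and, possibly, multiply all resistances by a common factor.

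**Result 2.** *For the exponential law, the curves of $R/R_0$ versus $P$ coincide for all $\ell_m$ in an interval of positive length if and only if $m$ is constant on the whole half-line below the top of that interval.*

Sufficiency is eq. (4). Conversely, if the curves coincide, $P$ is the same function of $\sigma=I^2R_0=PR_0/R$ for every cutoff. For small $\sigma$, the series of $\mathcal W$ [10] gives

$$kP=\sum_{l\ge1}\frac{(-l)^{l-1}}{l!}\,(k\sigma)^l\int_{-\infty}^{\ell_m}\left(\frac r{R_0}\right)^l m\,d\ell .$$

No coefficient of this series vanishes, so every integral is independent of $\ell_m$. These integrals are the moments, in the bounded variable $r/R_0$, of the finite measure $(r/R_0)\,m\,d\ell$. They therefore determine that measure.

It follows that the truncated densities are translates of one another. Their upper ends must match, so $m(\ell_m-y)$ is independent of $\ell_m$ for each $y\ge0$. Thus $m$ is constant on overlapping intervals that cover the half-line. ∎

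If stress moves the cutoff at all, a collapse over a narrow range of stresses is thus enough to force the log-uniform distribution, and with it eq. (4).

## Transition and relaxation

To describe a voltage step, give contact $j$ a state $\theta_j\ge0$ and a resistance $r_j\phi(\theta_j)$. The state relaxes towards the instantaneous power:

$$\dot\theta_j=\Gamma_j(q_j-\theta_j),\qquad q_j=\frac{U^2r_j\phi(\theta_j)}{R^2},\qquad R=\sum_lr_l\phi(\theta_l).\tag{6}$$

The rates $\Gamma_j>0$ are arbitrary, and $\phi$ is here continuously differentiable. The steady states are $\theta_j=Q(r_jI^2)$, and are totally ordered by their current.

**Result 3.** *A cold path settles in a steady state if $U<U_c$, and its resistance tends to zero if $U>U_c$. Suppose instead that it starts in a steady state of voltage $U_h>0$. Its resistance then falls monotonically if $U>U_h$, and rises monotonically if $U<U_h$. It reaches the nearest steady state of voltage $U$ in that direction, or tends to zero if there is none.*

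For $l\ne j$ we have $\partial q_j/\partial\theta_l=-2q_jr_l\phi'(\theta_l)/R\ge0$. System (6) is therefore cooperative. Such a system preserves the componentwise order of solutions, and a solution whose initial velocity components share one sign is monotone [11].

From the cold state, all $\dot\theta_j$ are positive. From a steady state, $\dot\theta_j=\Gamma_j\theta_j(U^2/U_h^2-1)$. In both cases the solution is monotone and cannot cross a steady state. If it is bounded, it converges to the first one on its way. For $U<U_c$ such a state exists, by continuity of $U(I)$. If the solution is unbounded, it is increasing, so $\theta_j\le q_j\le U^2/R$ and $R\to0$. ∎

We make three remarks.

- The static quantity $U_c$ is exactly the threshold of a voltage-step experiment, whatever the relaxation rates.
- The falling branch of (4) separates further switching from recovery. It therefore gives the holding voltage $U_h$ of a partly switched sample.
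- At imposed current, the equations decouple and each right-hand side decreases with $\theta_j$. The falling branch is then stable, so it could be measured directly with a current source.

## Comparison with copper powder

We fix $P_*$ from the threshold of 0.07 mW [3]. Equation (5) gives $P_*=0.0647$ mW, and no parameter is left.

The first consequence is $P_{1/2}=0.117$ mW. The second concerns the sample used for the noise measurements of ref. [3]. It had $R_0=0.5$ MΩ and was held near $R=950\ \Omega$. For $R/R_0=1.9\times10^{-3}$, eq. (4) gives

$$W=7.86,\qquad P=2.51\ \text{mW},\qquad U_h=\sqrt{PR}=1.54\ \text{V}.$$

The reported drifts also have the expected signs. The resistance rose under 0.5 V at 830 Ω, where $U_h=1.47$ V. It fell under 2 V at 1 kΩ, where $U_h=1.57$ V.

To see whether this test discriminates, we repeat it for two other distributions. Identical contacts, which are equivalent to a lumped model, give $P\propto W$ and $R/R_0=\mathrm e^{-W}$. For a density proportional to $y$, one more integration of (4) gives

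$$P\propto W\left(1+\tfrac34W+\tfrac16W^2\right),\qquad R/R_0=\left(1+\tfrac34W+\tfrac16W^2\right)\mathrm e^{-W}.$$

Each model is calibrated on the same threshold.

| Contact resistances | $P_{1/2}$ (mW) | $U_h$ (V) |
|---|---|---|
| Identical | 0.132 | 1.06 |
| **Log-uniform, eq. (4)** | **0.117** | **1.54** |
| Density proportional to $y$ | 0.098 | 2.04 |
| Measured [3] | 0.12 | 1.6 |

The distribution selected by Result 2 matches both values, one of them at about twenty times the power $P_{1/2}$. Agreement to a few percent should not be over-read, however. The data have one or two significant digits, come from different runs, and were known to us beforehand. The 10 s sweeps that give $P_{1/2}$ may not be fully steady, and another contact law with another distribution might fit as well.

## Arbitrary packings

We now drop the assumption of a single path. Let $D=\min_\gamma\sum_{j\in\gamma}\sqrt{r_j}$, where $\gamma$ runs over the paths joining the electrodes.

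**Result 4.** *For every network and every contact law,*

$$q_1\le U_c^2/R_0\le q_1D^2/R_0.\tag{7}$$

*If $r_j=\bar r\,\mathrm e^{\lambda x_j}$ with distinct $x_j$, then $U_c^2/R_0\to q_1$ as $\lambda\to\infty$.*

In this limit the threshold is independent of the dimension, the geometry and the stress-dependent values $x_j$.

The upper bound follows by summing $|v_j|\le\sqrt{q_1r_j}$ along a path. For the lower bound, fix a total power $P$ and consider the vectors $(q_j)$ with $q_j\ge0$ and $\sum q_j=P$. Map each one to the contact powers of the linear network $r_j\phi(q_j)$ driven at total power $P$. This is a continuous map of a simplex into itself. By Brouwer's theorem it has a fixed point, which is a steady state. Since $q_j\le P$, Rayleigh's monotonicity law gives $R\ge\phi(P)R_0$. Hence $U^2=PR\ge P\phi(P)R_0$, and we maximize over $P$.

For the limit, add the contacts in order of increasing $x_j$. Let $B$ be the one that first connects the electrodes [9]. It lies on a path whose other contacts have $x_j<x_B$, and on a cut whose other contacts have $x_j>x_B$. If $\delta$ is the smallest gap between the $x_j$, then

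$$\frac{r_B}{1+N\mathrm e^{-\lambda\delta}}\le R_0\le D^2\le r_B\left(1+N\mathrm e^{-\lambda\delta/2}\right)^2 .$$

Thus $D^2/R_0\to1$ and $R_0/r_B\to1$. ∎

Far along the falling branch, a single path emerges without being assumed. Take the exponential law and put $w_j=\mathcal W(kr_ji_j^2)$. At imposed current, the steady states are the critical points, among flows, of Millar's content [12],

$$\Psi=\sum_j\int_0^{|i_j|}v_j\,di=\frac1{2k}\sum_j\left(w_j+\tfrac12w_j^2\right).$$

Set $k\bar rI^2=\mathrm e^{-\lambda p}$ with $p<x_B$, and write $a_+=\max(a,0)$. Let $\gamma_p$ solve the first-passage problem

$$T(p)=\min_\gamma\sum_{j\in\gamma}(x_j-p)_+^2 .$$

We assume that all minimizers have the same contacts above $p$, which is true for generic $x_j$.

**Result 5.** *In the state of least content, as $\lambda\to\infty$, $w_j/\lambda$ tends to $(x_j-p)_+$ on $\gamma_p$ and to zero elsewhere. Consequently,*

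$$\frac{kP}{\lambda}\to\sum_{j\in\gamma_p}(x_j-p)_+,\qquad \frac{\ln(R_0/R)}{\lambda}\to x_B-p.\tag{8}$$

A steady current runs down the potential, so it decomposes into at most $N$ path flows. Some path $\gamma'$ thus has $I/N\le|i_j|\le I$ on all its contacts. Now $\mathcal W(c\,\mathrm e^{\lambda a})/\lambda\to a_+$ uniformly for $N^{-2}\le c\le1$. Hence $w_j/\lambda=(x_j-p)_++o(1)$ on $\gamma'$.

Comparison with the flow that uses only $\gamma_p$ gives

$$\sum_jw_j^2\le4k\Psi\le\lambda^2\,[T(p)+o(1)].$$

There are finitely many paths, so $\gamma'$ is a minimizer for large $\lambda$, and all the other $w_j$ are $o(\lambda)$. Equation (8) then follows from $kP=\sum w_j$, from $R=P/I^2=kP\,\bar r\,\mathrm e^{\lambda p}$, and from $R_0/r_B\to1$. ∎

For a long path with evenly spread $x_j$, eq. (8) gives $P\simeq\frac12P_*\ln^2(R_0/R)$. This is the large-$W$ form of (4).

## Interpretation

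Reference [3] argued against local heating partly because the power per contact is tiny when shared among all the contacts. That estimate does not apply to a disordered path. At the maximum of $H^2/s$ we have $H=2Q$. The most resistive contact therefore receives the fraction $1/(2n)$ of the total power, whatever the number of grains. The threshold, the collapse and the holding voltage can all be obtained without any mechanical coupling between contacts.

Three questions remain open.

- **Weak nonlinearity.** The exponential law gives $R_0I-U\propto U^3$ at small voltage. It reproduces neither the $P^{1/2}$ dependence of $I_{nl}/I$ described in ref. [3] nor the later fit $R_0I-U\propto U^{7/3}$ [5]. If $1-\phi\simeq cq^a$, expanding $H$ gives $1-R/R_0\simeq c(P/n)^a/(1+a)$, so the exponent $7/3$ requires $a=2/3$. Results 1 and 4 cover such a law, but the table would change, and we do not derive this exponent.
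- **Three dimensions.** We have not proved that (4) holds in a three-dimensional packing, where the optimal path changes with the current. A heuristic count of one hot contact per percolation length turns (8) into $P\propto\ln^{1+\nu}(R_0/R)$, as in Shklovskii's argument for non-ohmic hopping [13]. The value $\nu\simeq0.88$ would place the exponent near the value 2 found for a path.
- **Noise.** The model is deterministic. It locates the operating point at which the intermittent noise was recorded, but does not explain that noise or identify the slow variable $\theta_j$.

## Conclusion

This work makes two additions to the thermal picture of ref. [3]. First, the stress-independent threshold is now derived. It is known within a sharp factor $\mathrm e$ for a log-uniform path with any admissible contact law, and exactly for any packing in the strong-disorder limit. Second, the one-parameter curve (4) relates this threshold to the half-resistance power and to the holding voltage, in agreement with both published values. A slow current-controlled measurement of the falling branch would test the curve over almost three decades of resistance.
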